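\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{abra}{Abrahamse's Theorem}
\newtheorem*{chl}{Curto-Hwang-Lee's Theorem}
\newtheorem*{introone}{Theorem \ref{main}}
\newtheorem*{introtwo}{Theorem \ref{powers}}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb{C}^{n}}
\newcommand{\Mn}{\mathbb{M}_{n}}
\newcommand{\HH}{H^{2}(\mathbb{C}^{n})}

\begin{document}

\title[Block Toeplitz operators with hyponormal squares]{Hyponormal block Toeplitz operators with hyponormal squares: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Phi$ and $\Phi^{*}$ be matrix-valued functions of bounded type, and let the inner part of the Douglas-Shapiro-Shields factorization of $\Phi$ be scalar. Answering a question of Curto, Hwang and Lee, Zhu, Lu and Zu showed that $T_{\Phi}$ is normal or analytic whenever $T_{\Phi}$ and $T_{\Phi}^{2}$ are hyponormal. In this paper we give a short, self-contained proof of their theorem. Its main device is to write the inverses of $\Phi$ and $\Phi^{*}$ as fractions in lowest terms. It uses neither the divisibility theory of matrix-valued inner functions nor Cowen's theorem. The argument also works when the square is replaced by any higher power, and when the inner part merely has a nonconstant scalar inner factor.
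\end{abstract}

\maketitle

\section{Introduction}

Toeplitz operators are a natural testing ground for the difference between hyponormality and subnormality, since questions about them can be turned into questions about functions. Recall that a Hilbert space operator $T$ is \emph{hyponormal} if $[T^{*},T]=T^{*}T-TT^{*}\geq 0$, and \emph{subnormal} if it is the restriction of a normal operator to an invariant subspace. All powers of a subnormal operator are hyponormal.

In Problem 5 of \cite{Halmos}, Halmos asked whether the normal and the analytic Toeplitz operators are the only subnormal ones. Cowen and Long \cite{CoL} found others. There are no others, however, among symbols of \emph{bounded type}, that is, quotients of two $H^{\infty}$ functions.

\begin{abra}[\cite{Ab}]
Let $\varphi\in L^{\infty}$, with $\varphi$ or $\overline{\varphi}$ of bounded type. If $T_{\varphi}$ is hyponormal and leaves $\ker[T_{\varphi}^{*},T_{\varphi}]$ invariant, then it is normal or analytic.
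\end{abra}

One may ask for the same conclusion when the invariance of the kernel is replaced by the hyponormality of $T_{\varphi}^{2}$. Curto and Lee \cite{CL} obtained it for trigonometric polynomials, and Gu for scalar symbols of bounded type (see the introduction of \cite{CHL12}).

To discuss the block case we fix some notation. Let $\Mn$ be the algebra of $n\times n$ matrices, let $P$ be the orthogonal projection of $L^{2}(\Cn)$ onto the Hardy space $\HH$ of the unit circle $\mathbb{T}$, and let $(Jf)(z)=\overline{z}f(\overline{z})$. For $\Phi\in L^{\infty}(\Mn)$, the block Toeplitz and Hankel operators on $\HH$ are
\[
T_{\Phi}f=P(\Phi f),\qquad H_{\Phi}f=J(I-P)(\Phi f).
\]
Thus $T_{\Phi}^{*}=T_{\Phi^{*}}$, and $\ker H_{\Phi}$ consists of those $f\in\HH$ for which $\Phi f\in\HH$. We call $T_{\Phi}$ \emph{analytic} if $\Phi\in H^{\infty}(\Mn)$, and we say that $\Phi$ is of bounded type if all its entries are.

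Cowen \cite{Cowen} described the symbols of hyponormal Toeplitz operators, and Gu, Hendricks and Rutherford \cite{GHR} extended his theorem to the block case. Curto, Hwang and Lee then treated hyponormal squares for rational symbols.

\begin{chl}[Theorem 4.5 in \cite{CHL12}]
Let $\Phi\in L^{\infty}(\Mn)$ be rational, with $(I-P)\Phi=\overline{\theta}B$, where $\theta$ is a finite Blaschke product and $B\in H^{2}(\Mn)$ is coprime to $\theta I_{n}$. If $T_{\Phi}$ and $T_{\Phi}^{2}$ are hyponormal, then $T_{\Phi}$ is normal or analytic.
\end{chl}

Problem 10.6 in \cite{CHL19} asks whether rationality can be weakened to bounded type, with $\theta$ an arbitrary inner function. The answer is the main theorem of Zhu, Lu and Zu \cite{ZLZ}.

\begin{introone}[Zhu-Lu-Zu]
Let $\Phi\in L^{\infty}(\Mn)$, with $\Phi$ and $\Phi^{*}$ of bounded type. Suppose $\Phi=\overline{\theta}\Phi_{1}$, where $\theta$ is a scalar inner function, $\Phi_{1}\in H^{\infty}(\Mn)$, and $\theta I_{n}$ and $\Phi_{1}$ are right coprime. If $T_{\Phi}$ and $T_{\Phi}^{2}$ are hyponormal, then $T_{\Phi}$ is normal or analytic.
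\end{introone}

The proof in \cite{ZLZ} is the only earlier one that we know. It develops a theory of greatest common divisors, minimal scalar multiples and ``weak'' commutativity for two-sided inner functions. It then iterates over the powers of $\theta$ that divide a certain minimal scalar multiple, and concludes with the block version of Cowen's theorem. The more recent papers \cite{ACHLP,BP} on this circle of questions concern subnormality and Abrahamse's invariance hypothesis, rather than hyponormality of the square.

Our purpose is to prove Theorem \ref{main} with scalar function theory and linear algebra. For nonconstant $\theta$ there are three steps.
\begin{enumerate}
\item Written in lowest terms, $\Phi^{-1}$ and $(\Phi^{*})^{-1}$ have numerators divisible by $\theta$, and hence denominators coprime to $\theta$ (Lemma \ref{inverse}).
\item If $f$, $\Phi^{*}f$ and $\Phi^{*2}f$ are analytic, then $\Phi\Phi^{*}f$ lies in $\ker[T_{\Phi}^{*},T_{\Phi}]$ (Lemma \ref{square}). The square of the numerator of $(\Phi^{*})^{-1}$ supplies such vectors $f$.
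\item The resulting shift-invariant subspace of the kernel is large enough to force the self-commutator to vanish (Lemma \ref{criterion}).
\end{enumerate}

Steps (2) and (3) have precedents. Testing $[T_{\Phi}^{*2},T_{\Phi}^{2}]$ on vectors where its quadratic form vanishes is Step 1 in the proof of \cite[Lemma 4.2]{ZLZ}, which builds on \cite{CHL12}. There the test vectors are the multiples of a scalar inner function. What removes the divisor theory and the iteration is the different choice of test vectors provided by step (1). Deducing normality from a shift-invariant subspace of the kernel goes back to Abrahamse \cite{Ab}, and \cite[Lemma 7.2]{CHL19} is a block criterion of this kind. We prove our version by a monotonicity argument. It rests on comparing the self-commutator at $f$ and at $zf$, as in Brown and Halmos's description of normal Toeplitz operators \cite{BH}.

The proof uses coprimeness only through the inclusion $\ker H_{\Phi}\subset\theta\HH$. For nonconstant $\theta$, this is what Curto, Hwang and Lee call a \emph{tensored-scalar singularity} \cite[Chapter 5]{CHL19}. A few more lines give the following extension.

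\begin{introtwo}
Let $\Phi\in L^{\infty}(\Mn)$, with $\Phi$ and $\Phi^{*}$ of bounded type, and suppose $\ker H_{\Phi}\subset\theta\HH$ for a nonconstant scalar inner function $\theta$. If $T_{\Phi}$ is hyponormal and $T_{\Phi}^{k}$ is hyponormal for some $k\geq 2$, then $T_{\Phi}$ is normal.
\end{introtwo}

Section 2 collects the standard facts that we need. Section 3 carries out step (1). Section 4 contains steps (2) and (3), the proof of Theorem \ref{main}, and then the extension.

\section{Preliminaries}

\subsection{Scalar functions of bounded type}
An inner function $\theta$ \emph{divides} $d\in H^{\infty}$ if $d\in\theta H^{\infty}$; since $d$ is bounded, this is the same as $d\in\theta H^{2}$. We say that $d$ is \emph{coprime} to $\theta$ if no nonconstant inner function divides both. We use the following consequences of the canonical factorization in $H^{\infty}$ (see \cite[Chapter II]{Garnett}).
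\begin{itemize}
\item A nonzero function in $H^{\infty}$ is nonzero almost everywhere. Hence the quotients of $H^{\infty}$ functions form a field $\mathcal{N}$ of functions on $\mathbb{T}$.
\item Finitely many functions in $H^{\infty}$, not all zero, have a greatest common inner divisor.
\item A product of functions coprime to $\theta$ is coprime to $\theta$.
\end{itemize}
Given a finite family in $\mathcal{N}$, not all zero, we may clear denominators and then divide by the greatest common inner divisor. So after multiplication by one nonzero element of $\mathcal{N}$, the family lies in $H^{\infty}$ and has no nonconstant common inner divisor. We then say that it is \emph{in lowest terms}.

\subsection{Right coprime factorizations}
Put $\widetilde{A}(z)=A(\overline{z})^{*}$. Two functions $A,B\in H^{\infty}(\Mn)$ are \emph{right coprime} if $\widetilde{A}\HH+\widetilde{B}\HH$ is dense in $\HH$. This is the definition of \cite{ZLZ}, where it is phrased as the triviality of the greatest common left inner divisor of $\widetilde{A}$ and $\widetilde{B}$. Directly from the definition of a Hankel operator,
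\begin{equation}\label{hankel}
T_{\widetilde{A}}^{*}H_{\Psi}=H_{A\Psi}\qquad(A\in H^{\infty}(\Mn),\ \Psi\in L^{\infty}(\Mn)).
\end{equation}
The two lemmas of this section are contained in \cite[Corollary 2.5 and Theorem 3.3]{GHR}. We include their short proofs.

\begin{lemma}\label{kernel}
If $\Phi=\overline{\theta}\Phi_{1}$, where $\theta$ is inner and $\theta I_{n}$ and $\Phi_{1}$ are right coprime, then $\ker H_{\Phi}\subset\theta\HH$.
\end{lemma}

\begin{proof}
Let $H_{\Phi}f=0$ and put $w=H_{\overline{\theta}I_{n}}f$. By \eqref{hankel}, $T_{\widetilde{\Phi}_{1}}^{*}w=H_{\Phi}f=0$ and $T_{\widetilde{\theta}I_{n}}^{*}w=H_{I_{n}}f=0$. So $w$ is orthogonal to a dense subspace. Hence $w=0$, which means that $\overline{\theta}f\in\HH$.
\end{proof}

\subsection{The self-commutator}

\begin{lemma}\label{hypo}
If $T_{\Phi}$ is hyponormal, then $\Phi^{*}\Phi=\Phi\Phi^{*}$ almost everywhere, and
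\begin{equation}\label{form}
\langle[T_{\Phi}^{*},T_{\Phi}]f,f\rangle=\|H_{\Phi^{*}}f\|^{2}-\|H_{\Phi}f\|^{2}\qquad(f\in\HH).
\end{equation}
In particular, $\ker H_{\Phi^{*}}\subset\ker H_{\Phi}$.
\end{lemma}

\begin{proof}
Let $g$ be a $\Cn$-valued trigonometric polynomial. For large $m$ we have $z^{m}g\in\HH$, so $\|P(z^{m}\Phi g)\|\geq\|P(z^{m}\Phi^{*}g)\|$. Letting $m\to\infty$ gives $\|\Phi g\|\geq\|\Phi^{*}g\|$. Thus $\Phi^{*}\Phi-\Phi\Phi^{*}\geq0$ almost everywhere, and this matrix vanishes because its trace is zero. Now $\|\Phi f\|=\|\Phi^{*}f\|$, so \eqref{form} follows from $\|T_{\Psi}f\|^{2}=\|\Psi f\|^{2}-\|H_{\Psi}f\|^{2}$, applied to $\Psi=\Phi$ and $\Psi=\Phi^{*}$.
\end{proof}

\section{Inverses of matrix-valued functions of bounded type}

The next lemma is all the matrix function theory that we need. It is a relative of the determinant test for coprimeness with $\theta I_{n}$ recalled in \cite[Section 2]{ZLZ}.

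\begin{lemma}\label{inverse}
Let $\Psi\in L^{\infty}(\Mn)$ be of bounded type, and suppose $\ker H_{\Psi}\subset\theta\HH$ for a nonconstant inner function $\theta$. Then $\Psi$ is invertible almost everywhere, and there is $d\in H^{\infty}$, coprime to $\theta$, such that
\[
d\,\Psi^{-1}\in\theta H^{\infty}(\Mn).
\]
\end{lemma}

\begin{proof}
Regard $\Psi$ as a matrix over the field $\mathcal{N}$. If it were singular, there would be a nonzero vector $v$, with entries in lowest terms, such that $\Psi v=0$. Then $v\in\ker H_{\Psi}$, so $\theta$ would divide every entry of $v$, a contradiction. Hence $\Psi^{-1}$ exists and has entries in $\mathcal{N}$.

Put the family consisting of $1$ and the entries of $\Psi^{-1}$ in lowest terms. This gives $d\in H^{\infty}$ and $R=d\,\Psi^{-1}\in H^{\infty}(\Mn)$ such that no nonconstant inner function divides $d$ and all entries of $R$. Since $\Psi R=dI_{n}$, the columns of $R$ lie in $\ker H_{\Psi}$. So $\theta$ divides every entry of $R$, and therefore $d$ is coprime to $\theta$.
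\end{proof}

\section{Subnormality of block Toeplitz operators}

Throughout this section, $\Phi\in L^{\infty}(\Mn)$, $T=T_{\Phi}$ is hyponormal, and $C=[T^{*},T]$. By Lemma \ref{hypo}, $\Phi$ and $\Phi^{*}$ commute.

\subsection{The kernel of the self-commutator}

\begin{lemma}\label{square}
Suppose $T^{2}$ is hyponormal. If $f$, $\Phi^{*}f$ and $\Phi^{*2}f$ belong to $\HH$, then $h=\Phi\Phi^{*}f$ belongs to $\HH$ and $Ch=0$.
\end{lemma}

\begin{proof}
Both $f$ and $\Phi^{*}f$ lie in $\ker H_{\Phi^{*}}\subset\ker H_{\Phi}$, so $\Phi f$ and $h$ belong to $\HH$. Since $\Phi^{*}(\Phi f)=h$, the same inclusion applies to $\Phi f$ and gives $\Phi^{2}f\in\HH$. Therefore
\[
T^{2}f=\Phi^{2}f\quad\text{and}\quad T^{*2}f=\Phi^{*2}f.
\]
These vectors have the same norm because $\Phi$ is normal. So the quadratic form of the positive operator $[T^{*2},T^{2}]$ vanishes at $f$, and hence
\[
0=[T^{*2},T^{2}]f=T^{*}P(\Phi^{*}\Phi^{2}f)-TP(\Phi\Phi^{*2}f)=T^{*}Th-TT^{*}h. \qedhere
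\]
\end{proof}

For $f\in\HH$, let $Xf\in\Cn$ and $Yf\in\Cn$ be the coefficients of $z^{-1}$ in the Fourier series of $\Phi^{*}f$ and $\Phi f$, respectively.

\begin{lemma}\label{criterion}
If $\ker C$ contains a linear subspace $L$ with $zL\subset L$ and $X(L)=\Cn$, then $T$ is normal.
\end{lemma}

\begin{proof}
Put $q(f)=\langle Cf,f\rangle$. The number $\|H_{\Psi}(z^{m}f)\|^{2}$ is the sum of the squared norms of the Fourier coefficients of $\Psi f$ of index less than $-m$. So \eqref{form} gives
\begin{equation}\label{shift}
q(f)-q(zf)=\|Xf\|^{2}-\|Yf\|^{2}.
\end{equation}
Given $f\in\HH$, choose $h\in L$ with $Xh=Xf$. Since $h,zh\in\ker C$ and $X(f-h)=0$, identity \eqref{shift} for $f-h$ yields
\[
q(f)=q(f-h)\leq q(zf-zh)=q(zf).
\]
This holds for every $f$. Consequently
\[
0\leq q(f)\leq q(z^{m}f)\leq\|H_{\Phi^{*}}(z^{m}f)\|^{2}\longrightarrow0\qquad(m\to\infty),
\]
and $C=0$.
\end{proof}

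\subsection{The proof of Theorem \ref{main}}

\begin{theorem}[Zhu-Lu-Zu \cite{ZLZ}]\label{main}
Let $\Phi\in L^{\infty}(\Mn)$, with $\Phi$ and $\Phi^{*}$ of bounded type. Suppose $\Phi=\overline{\theta}\Phi_{1}$, where $\theta$ is a scalar inner function, $\Phi_{1}\in H^{\infty}(\Mn)$, and $\theta I_{n}$ and $\Phi_{1}$ are right coprime. If $T_{\Phi}$ and $T_{\Phi}^{2}$ are hyponormal, then $T_{\Phi}$ is normal or analytic.
\end{theorem}

\begin{proof}
If $\theta$ is constant, then $T$ is analytic. Assume that $\theta$ is nonconstant. By Lemmas \ref{kernel} and \ref{hypo},
\[
\ker H_{\Phi^{*}}\subset\ker H_{\Phi}\subset\theta\HH .
\]
So Lemma \ref{inverse} applies to $\Phi$ and to $\Phi^{*}$. It provides $a,b\in H^{\infty}$, both coprime to $\theta$, such that
\begin{equation}\label{QR}
Q=a\,\Phi^{-1}\quad\text{and}\quad R=b\,(\Phi^{*})^{-1}\quad\text{belong to }\theta H^{\infty}(\Mn).
\end{equation}
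For $x\in\HH$, the vector $f=R^{2}x$ satisfies the hypothesis of Lemma \ref{square}, since $\Phi^{*}f=bRx$ and $\Phi^{*2}f=b^{2}x$. Hence
\[
L=\{\,b\,\Phi Rx:\ x\in\HH\,\}\subset\ker C .
\]
Clearly $zL\subset L$. By Lemma \ref{criterion}, it remains to show that $X(L)=\Cn$.

Let $e\in\Cn$ be orthogonal to $X(L)$. Since $\Phi^{*}(b\,\Phi Rx)=b^{2}\Phi x$, the coefficient of $z^{-1}$ in $b^{2}e^{*}\Phi x$ vanishes for every $x\in\HH$. Taking $x=z^{m}c$ with $m\geq0$ and $c\in\Cn$, we see that the row vector $b^{2}e^{*}\Phi$ has entries in $H^{\infty}$. By \eqref{QR},
\[
ab^{2}e^{*}=(b^{2}e^{*}\Phi)\,Q
\]
then has entries in $\theta H^{\infty}$. But $ab^{2}$ is coprime to the nonconstant inner function $\theta$, so $e=0$.
\end{proof}

If $T_{\Phi}$ is analytic and $\Phi$ is normal, then multiplication by $\Phi$ on $L^{2}(\Cn)$ is a normal extension of $T_{\Phi}$. Hence we also recover the following consequence (compare the last corollary of \cite{ZLZ}).

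\begin{corollary}
For $\Phi$ as in Theorem \ref{main}, $T_{\Phi}$ is subnormal if and only if $T_{\Phi}$ and $T_{\Phi}^{2}$ are hyponormal.
\end{corollary}

\subsection{Higher powers}

\begin{theorem}\label{powers}
Let $\Phi\in L^{\infty}(\Mn)$, with $\Phi$ and $\Phi^{*}$ of bounded type, and suppose $\ker H_{\Phi}\subset\theta\HH$ for a nonconstant scalar inner function $\theta$. If $T_{\Phi}$ is hyponormal and $T_{\Phi}^{k}$ is hyponormal for some $k\geq 2$, then $T_{\Phi}$ is normal.
\end{theorem}

\begin{proof}
Lemmas \ref{hypo} and \ref{inverse} again give $a,b,Q,R$ as in \eqref{QR}. The matrices $\Phi,\Phi^{*},Q,R$ commute almost everywhere. Moreover $\Phi R\in H^{\infty}(\Mn)$, because the columns of $R$ lie in $\ker H_{\Phi^{*}}\subset\ker H_{\Phi}$.

For $x\in\HH$, put $f=Q^{k-2}R^{k}x$. If $0\leq i,j\leq k$ and $i+j\leq2k-2$, then
\[
\Phi^{i}\Phi^{*j}f=
\begin{cases}
a^{i}b^{j}Q^{k-2-i}R^{k-j}x,& i\leq k-2,\\
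a^{k-2}b^{j}(\Phi R)^{i-k+2}R^{2k-2-i-j}x,& i>k-2,
\end{cases}
\]
so all these vectors belong to $\HH$. In particular, $T^{k}f=\Phi^{k}f$ and $T^{*k}f=\Phi^{*k}f$ have the same norm, whence $[T^{*k},T^{k}]f=0$. Also $h=(\Phi\Phi^{*})^{k-1}f$ belongs to $\HH$, and
\begin{align*}
T^{*k}T^{k}f&=T^{*2}\bigl(\Phi^{*(k-2)}\Phi^{k}f\bigr)=T^{*}Th,\\
T^{k}T^{*k}f&=T^{2}\bigl(\Phi^{k-2}\Phi^{*k}f\bigr)=TT^{*}h.
\end{align*}
So, as $x$ varies, the vectors $h$ form a subspace $L\subset\ker C$ with $zL\subset L$. Finally, $\Phi^{*}h=a^{k-2}b^{k}\Phi x$. The last paragraph of the proof of Theorem \ref{main}, with $a^{k-2}b^{k}$ in place of $b^{2}$, gives $X(L)=\Cn$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{remark}
The same argument proves the matrix-valued Abrahamse theorem of Curto, Hwang and Lee \cite[Theorem 7.3]{CHL19}, in which the hyponormality of $T^{k}$ in Theorem \ref{powers} is replaced by the invariance of $\ker C$ under $T$. Indeed, for $x\in\HH$ the vector $bRx$ lies in $\ker H_{\Phi^{*}}$, which is contained in both $\ker H_{\Phi}$ and $\ker C$ by Lemma \ref{hypo}. Invariance gives $b\,\Phi Rx=T(bRx)\in\ker C$, and the rest of the proof of Theorem \ref{main} is unchanged.
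\end{remark}

\begin{remark}
The hypothesis on $\ker H_{\Phi}$ cannot be omitted. For $\Phi=\operatorname{diag}(z+\overline{z},\,z)$, the operator $T_{\Phi}$ is subnormal but neither normal nor analytic (see \cite[Section 2]{ACHLP}). Here $\ker H_{\Phi}=zH^{2}\oplus H^{2}$.
\end{remark}

\end{document}
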